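# Maximin shares for all but $\tilde O(n^{1/3})$ agents in the allocation of chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wu and Zhou proved that additive chores always admit an ex-ante proportional lottery in which every outcome is MMS1 and all but $\tilde O(n^{3/4})$ of the $n$ agents meet their maximin share. We reduce the number of exceptions to $\tilde O(n^{1/3})$, keeping all the other guarantees. The bound does not depend on the number of chores.

## 1. Introduction

There are $n$ agents and a set $M$ of $m$ indivisible chores. Agent $i$ has a nonnegative additive cost function $c_i$. Her *maximin share* $\mu_i$ is the least $\mu$ such that $M$ can be split into $n$ bundles, each costing her at most $\mu$. A bundle is *MMS* for her if it costs at most $\mu_i$. It is *MMS1* if it becomes MMS after removing at most one chore. A lottery over allocations is *ex-ante proportional* if each agent's expected cost is at most $c_i(M)/n$.

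**Previous results.** MMS allocations need not exist [1]. Barman, Rammohan and Sethia [2] showed that one exists after discarding at most $2m/11+n$ chores. Ma and Wu [12] improved this to $n-3$ for $n\ge4$. Lin, Wu and Zhou [10, Theorem 1.1] constructed an ex-ante proportional lottery in which every outcome is MMS1 and at most $O(n^{3/4}\log^{1/4}n)$ agents are not MMS. To our knowledge, theirs is the best known bound on discarded chores, even without the ex-ante requirement.

For goods, Ezra and Garbuz [7] obtained related sublinear guarantees, and iterative rounding can give nearly the maximin share to all but polylogarithmically many agents [8, 9]. That rounding loses whole bundles, whereas an exceptional agent here may be off by only one chore.

**Theorem 1.** Every instance with $n\ge2$ agents and additive costs has a finite ex-ante proportional lottery over complete allocations such that, in every outcome,

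1. every agent's bundle is MMS1, and
2. all but $O(n^{1/3}\log^9 n)$ agents' bundles are MMS.

Consequently, discarding $\tilde O(n^{1/3})$ chores makes every outcome MMS. If every chore costs every agent at most 1, a total subsidy of $\tilde O(n^{1/3})$ also suffices. Both bounds were previously $\tilde O(n^{3/4})$. The theorem is an existence result, and we do not know whether the exponent $1/3$ is optimal.

**The proof** has three new ingredients.

- *Thinning (Section 3).* If a sorted list fits in $n$ bins, then the list of its every $(n/L)$-th item fits in $L$ bins after deleting $O(\log^3 n)$ items. The corresponding loss in [10] is $O(\sqrt L)$.
- *Flexibility (Section 4).* The item multiplicities in a suitably prepared bin can be changed subject to only polylogarithmically many linear equations, and then rounded without exceeding the capacity.
- *Selection (Section 5).* This flexibility lets almost all agents choose a single bin each, with polylogarithmic error in every coordinate. A smaller group of agents absorbs the error exactly.

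From [10] we take the use of blocks and reserved agents, the distribution of the costliest chores in proportion to slack, a quadratic objective for simplifying packings, and the separation argument. Treating triples by discrepancy in three orders comes from [5], and gluing items comes from [13]. A different encoding of bins by triples appears in [4]. Our bases are approximate versions of the maximal dissociated sets of additive combinatorics; a related subset-sum argument appears in [6].

## 2. Standard tools

Logarithms have base 2. Implicit constants, including the exponents in $\mathrm{poly}(n)$, are absolute.

**Sorted slots** [14]. A *slot* is a fractional bundle of total mass at most 1. If a family of slots covers every item with total mass 1, then the items can be assigned to distinct slots containing them, by the integrality of bipartite matching.

To form the *sorted slots* of a fractional bundle, list its items by nonincreasing cost and cut it into consecutive pieces of mass 1, with the last possibly smaller. Every item in a slot after the first costs at most the fractional cost of the preceding slot. This gives two facts.

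- **(S1)** Taking at most one item from each slot other than the first costs at most the fractional cost of the bundle.
- **(S2)** If the total mass is an integer, taking one item from every slot exceeds the fractional cost by at most the difference between the largest and smallest item costs.

Applying (S1) to the equal division proves Theorem 1 for bounded $n$, since a fractional matching is a convex combination of integral ones. We assume from now on that $n$ is large.

**Dyadic encoding.** For a vector $v$ on an ordered set of $\mathrm{poly}(n)$ points, let $Dv$ list its sums over all dyadic intervals. Then $\|Dv\|_1\le O(\log n)\|v\|_1$, and every prefix sum of $v$ has absolute value at most $O(\log n)\|Dv\|_\infty$.

**Choosers.** A *chooser* has its own finite set of *options*. A *weighting* $y$ gives each chooser a probability vector on its options. An option $o$ is *fractional* if $0<y_o<1$. A chooser with no fractional option is *decided*. The next lemma is the Beck–Fiala argument [3], used in a similar form in [7].

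**Lemma 2.** Suppose each option $o$ carries a vector $a_o$ with $\|a_o\|_1\le t$. Given a weighting $y$ and $k\ge0$ linear functions of the weights, there is a weighting $y'$ that preserves these functions, has at most $4k$ fractional options, and satisfies
$$\Big\|\sum_o(y'_o-y_o)a_o\Big\|_\infty\le4t.$$

*Proof.* Suppose $F>4k$ options are fractional. Call a coordinate $e$ heavy if $\sum_{o\text{ fractional}}|a_o(e)|>4t$. There are at most $F/4$ heavy coordinates and at most $F/2$ undecided choosers. Hence some nonzero change of the fractional weights preserves the heavy coordinates, each chooser's total weight, and the $k$ functions. Move in that direction until another weight becomes 0 or 1, and repeat. A coordinate does not change while it is heavy, and it changes by at most $4t$ afterwards. ∎

**Lemma 3** (Lovett–Meka [11]). Let $v_j\in\mathbb R^p$ and $\lambda_j\ge0$ satisfy $\sum_j\exp(-\lambda_j^2/16)\le p/16$. Then some $\chi\in[-1,1]^p$ has at least $p/2$ coordinates equal to $\pm1$ and satisfies $|\langle v_j,\chi\rangle|\le\lambda_j\|v_j\|_2$ for all $j$.

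This is their partial coloring theorem, started at the origin, with its accuracy parameter tending to zero.

## 3. Thinning a packing

A *list* is a finite nonincreasing sequence of nonnegative item sizes, extended by zeros when needed. Bins have capacity 1. A *run* of a packing is a maximal interval of the list placed in one bin.

Put $h=\lceil4\log n\rceil$. For a set $S$ of items with sizes $s_e$, let $\operatorname{gap}(S)$ be the minimum of $|s(U)-s(U')|$ over distinct $U,U'\subseteq S$, with $\operatorname{gap}(\varnothing)=\infty$. For a bin $C$, define
$$\delta(C)=\max\{\operatorname{gap}(S):S\subseteq C,\ |S|=h\},$$
and set $\delta(C)=0$ if $|C|<h$.

A *basis* of $X\subseteq C$ is an inclusion-maximal $S\subseteq X$ with $\operatorname{gap}(S)>\delta(C)$. Passing to a subset cannot decrease the gap, so $|S|<h$. Moreover, every $e\in X$ has a representation $\beta(e)\in\{0,\pm1\}^S$ with
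$$|s_e-\langle s,\beta(e)\rangle|\le\delta(C).\tag{1}$$
This is clear for $e\in S$. Otherwise, two distinct subsets of $S\cup\{e\}$ have sizes within $\delta(C)$. Exactly one of them contains $e$, since $\operatorname{gap}(S)>\delta(C)$.

Call a bin *flexible* if $s(C)+n^2\delta(C)\le1$. Call a packing *normal* if all its bins are flexible and it has $\mathrm{poly}(n)$ runs. Truncating the list, or appending zeros to one bin, preserves normality.

**Lemma 4.** There is $r_1=O(\log^3n)$ with the following property. If a list $s$ fits in $b\le n$ bins, then some list $s'$ with $s'_1\le s_1$ and $s'_j\ge s_{j+r_1}$ for all $j$ has a normal packing in $b$ bins.

*Proof.* We use two operations.

*Creating slack.* For each bin with $\delta(C)>0$, take an $h$-set attaining $\delta(C)$ and list its subsets $U_1,\dots,U_{2^h}$ by increasing size. Make the bin a chooser with equally weighted options $a=n^2+1,\dots,2^h$. Option $a$ removes $U_a$ and inserts copies of the items of $U_{a-n^2}$.

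Every option lowers the load by at least $n^2\delta(C)$. It does not increase $\delta(C)$, because a set containing two copies of an item has gap zero. So every option makes the bin flexible.

The average change in an item's multiplicity telescopes and has absolute value at most $n^2/(2^h-n^2)$. At most $nh$ items are involved, so the average change in any prefix count is at most 1. Apply Lemma 2 with $k=0$ to the dyadic encodings of the changes, which have $\ell_1$-norm $O(\log^2n)$. The chosen options change every prefix count by $O(\log^3n)$. Thus the new list dominates the old list shifted by $O(\log^3n)$ places. Keeping copies next to their originals creates no new runs.

*Reducing runs.* Suppose the bins $C_1,\dots,C_b$ are flexible. By (1), the sizes in $C_v$ are covered by at most $3^h$ closed intervals of length $2\delta(C_v)$. The endpoints of all these intervals cut the real line into $\mathrm{poly}(n)$ points and open intervals. Group the items into *classes* accordingly. If a class meets $C_v$, its sizes differ by at most $2\delta(C_v)$.

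Take an optimal vertex of the linear program that minimizes $\sum_{v,e}v\,s_e^2x_{ve}$ over $x\ge0$ subject to
$$\sum_vx_{ve}=1,\qquad \sum_{e\in G}x_{ve}=|C_v\cap G|,\qquad \sum_es_ex_{ve}=s(C_v),$$
for all items $e$, classes $G$ and bins $v$.

By complementary slackness, there are numbers $\alpha_v,\alpha_{vG}$ such that, for $e\in G$, we have $x_{ve}>0$ only if $v$ minimizes $vs_e^2-\alpha_vs_e-\alpha_{vG}$. Two of these parabolas meet at most twice. So each class has at most $n^2$ exceptional sizes, and on each interval between them all items go to a single bin.

At most $n$ classes contain fractional entries. Indeed, the fractional entries of such a class contain a cycle in the bin–item graph. Given $n+1$ such cycles in different classes, a nonzero combination of their alternating directions would preserve all $b$ loads. This is impossible at a vertex.

Round each of these classes using sorted slots. By (S2), the load of bin $v$ grows by at most $2n\delta(C_v)$, so the bin remains feasible. After ordering items of equal size by bin number, there are $\mathrm{poly}(n)$ runs.

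To prove the lemma, create slack, reduce runs, and create slack again. ∎

**Proposition 5.** There is $r=O(\log^3n)$ with the following property. If a list $c$ fits in $n$ bins and $1\le L\le n$, then some list $(s_j)_{j>r}$ with $s_j\ge c_{\lceil(j-1)n/L\rceil}$ has a normal packing in $L$ bins.

*Proof.* Put $\rho=L/n$ and $\sigma_j=c_{\lceil jn/L\rceil}$. We will pack $(\sigma_j)_{j>r_0}$ in $L$ bins, where $r_0=r_1+3r_2$ and $r_2=O(\log^3n)$ is fixed in Step 4. Lemma 4 then gives the result with $r=r_0+r_1+1$.

Let $\kappa=\sigma_{r_0}$; we may assume $\kappa>0$. Replace each $c_p$ by $\min(c_p,\kappa)$ and apply Lemma 4. In the resulting list, *mark* the positions $\lceil jn/L\rceil$. The $j$-th marked item has size between $\min(\kappa,\sigma_{j+r_1})$ and $\kappa$. So at least $r_2$ marked items have size $\kappa$, and it suffices to pack all but $3r_2$ marked items.

**Step 1: Atoms.** Cut the list into *blocks* of $n$ consecutive items. All blocks have the same marked positions, and exactly $\lfloor\rho p\rfloor$ of their first $p$ positions are marked. Since the packing is normal, the blocks that are split between bins contain at most $P=\mathrm{poly}(n)$ items in total. Fill each bin to load exactly 1 with dummy blocks, each consisting of $n$ equal items of size at most $\kappa$.

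We can *merge* blocks that lie in one bin by gluing together their $p$-th items, for each $p$. The result is a nonincreasing block of $n$ *atoms*, which we mark at the same positions. By telescoping, its atoms differ in size by at most $\kappa$.

Let $a=\max\{0,(1-P\kappa)/n\}$. In each bin, the mean item sizes of the unsplit blocks sum to a number in $[a,1/n]$, and each mean is at most $\kappa$. Merge blocks until their means sum to a number in $[a,a+\kappa]$. Call the resulting $n$ atoms *big*; they may be empty if $a=0$.

The remaining means sum to at most $P\kappa/n$. Merge those blocks greedily into at most $P/n+1$ blocks of mean at most $2\kappa$. Call their atoms, and the items of split blocks, *small*. Add unmarked small atoms of size zero so that every bin has exactly $nQ$ small atoms, where $Q=\mathrm{poly}(n)$ is a power of two.

Big atoms have sizes in $[a-\kappa,a+2\kappa]$, and small atoms have sizes in $[0,3\kappa]$. For each of the two kinds and every real $x$,
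$$\#\{\text{marked atoms of size}\ge x\}\le\rho\,\#\{\text{atoms of size}\ge x\},\tag{2}$$
because this holds within each block. Every marked item belongs to a marked atom.

**Step 2: Trees.** In each bin, order the big atoms so that any $t$ consecutive ones have total size within $O(\kappa)$ of $t$ times their mean. To do so, take an atom no larger than the mean when the running deviation is positive, and one no smaller otherwise. Order the small atoms in the same way.

Decompose each bin into a binary tree. A *mixed node of length $t$* consists of $t$ consecutive big atoms and $tQ$ consecutive small atoms. The root is the mixed node of length $n$. For $t>1$, split the node into mixed nodes of lengths $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$. For $t=1$, split it into its big atom and a *small node* of $Q$ small atoms. Halve small nodes until they are single atoms.

A node's *type* is its kind (mixed, big or small) together with its length. There are $O(\log n)$ types. The type of a node determines the types of its children, and each type has $O(1)$ parent types.

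Nodes of the same type, even in different bins, have sizes within $O(\kappa)$ of each other. A mixed node of length $t$ has size $t/n\pm O(\kappa)$. A big atom has size $a\pm O(\kappa)$. A small node of length $t\le Q$ has size $(t/Q)(1/n-a)\pm O(\kappa)$.

**Step 3: Sampling.** Let $\mathcal N$ be the set of all nodes of one non-leaf type. Its cardinality is $\mathrm{poly}(n)$ and is divisible by $n$. Order $\mathcal N$ in three ways: by size, by size of the left child, and by size of the right child.

Create $\rho|\mathcal N|$ choosers, each uniform on $\mathcal N$. An option carries the dyadic encodings of its unit vector in the three orders. Lemma 2 with $k=0$ *selects* a multiset of $\rho|\mathcal N|$ nodes. In each prefix of each order, the number selected is $\rho$ times the length of the prefix, up to $O(\log^2n)$.

Do this for every non-leaf type. For the two leaf types, select the marked atoms.

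**Step 4: Reassembly.** Each selected non-leaf node provides two *holes*, with the types and sizes of its children. The $L$ new bins are holes of the root type and size 1.

Fix a type, with node set $\mathcal N$. There are exactly $\rho|\mathcal N|$ holes of this type and at most that many selected nodes. By Step 3 and (2), for every $x$, the selected nodes of size at least $x$ outnumber the holes of size at least $x$ by at most some $d=O(\log^2n)$. Thus the $(j+d)$-th largest selected node fits in the $j$-th largest hole. Put the remaining nodes, at most $d$ of them, into unused holes of this type. Each exceeds its hole by at most $O(\kappa)$.

Doing this for all types places every marked atom, through a chain of holes, in one of the $L$ bins. A node's size is the sum of the sizes of its two holes. Hence a bin's overload is at most the sum of the excesses occurring inside it. So there is an integer $r_2=O(\log^3n)$, depending only on $n$, such that at most $r_2$ bins are overloaded and the total overload is at most $r_2\kappa$.

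**Step 5: Repair.** Unglue the atoms, remove the dummy items, and delete $r_2$ marked items of size $\kappa$. Pool the $b\le2r_2$ bins that were overloaded or contained a deleted marked item. Their remaining load is at most $b$. Lay their items end to end in $[0,b]$ and delete the items that straddle an integer. The rest fit in $b$ bins, and at most $3r_2$ marked items have been deleted. ∎

## 4. Rounding flexible bins

**Lemma 6.** There are $\ell=O(\log^5n)$ and $\Delta=O(\log^7n)$ with the following property. Every flexible bin $C$ has a subspace $U_C\subseteq\mathbb R^C$ of codimension at most $\ell$, orthogonal to its size vector, for which the following holds.

Let $C_1,C_2,\dots$ be at most $n$ flexible bins, each a finite set of positive integers with its own size vector $s_i$. Let $z_i\in\mathbf1+U_{C_i}$ be nonnegative, and fix four linear functions of $(z_i)_i$. Then there are nonnegative $z'_i\in\mathbb R^{C_i}$, all but $O(1)$ of them integral, that preserve the four functions and satisfy
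$$\langle s_i,z'_i\rangle\le1\ \text{ for all }i,\qquad \Big|\sum_i\sum_{j\le p}(z'_{ij}-z_{ij})\Big|\le\Delta\ \text{ for all }p.$$

*Proof.* Let $t=\lceil K\log^3n\rceil$ for a large constant $K$, and let $R=4th$. We call the entries of $z_i$ *counts*.

**The subspace.** Fix a bin $C$ and write $\delta=\delta(C)$. Successively remove sets $S_1,\dots,S_R$, each a basis of the items still present. Their union is the *reserve*, and the remaining set $B$ is the *bulk*. Let $S_0$ be a basis of $B$.

For $0\le a\le R$, extend the representations (1) to a linear map $\beta_a:\mathbb R^B\to\mathbb R^{S_a}$. Put
$$\bar\beta=\frac1R\sum_{a=1}^R\beta_a,\qquad \varepsilon_e=s_e-\langle s,\beta_0(e)\rangle\in[-\delta,\delta]\quad(e\in B).$$
Let $U_C$ consist of the vectors $v$ that vanish on the reserve and satisfy $\beta_0(v)=0$ and $\langle s,v\rangle=0$. Its codimension is at most $Rh+h+1=O(\log^5n)$. Such vectors also satisfy $\langle\varepsilon,v\rangle=0$.

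**Rounding the bulk.** Whenever the bulk counts of a bin are changed to $z'\in\mathbb R^B$, put $w=\beta_0(z'-\mathbf1)$ and set its reserve counts to $\mathbf1-\bar\beta(w)$. Initially $w=0$. With this rule, the four functions are affine in the bulk counts.

List all pairs (bin $i$, bulk item $e$) by increasing $e$, with masses $z_{ie}$. Cut this list into consecutive pieces of mass 1, completing the last with a null option. Treat each piece as a chooser. The count of a pair is the total weight of its options. Any reweighting changes each prefix sum of the bulk counts by at most 1, since at most one piece straddles the end of the prefix.

Give option $(i,e)$ a vector with three parts:

- $\beta_0(e)$, in coordinates private to bin $i$;
- $\varepsilon_e/\delta$, in one more private coordinate, omitted if $\delta=0$;
- $D\bar\beta(\beta_0(e))$, in coordinates shared by all bins.

The encoding $D$ is taken over the union of all reserves, which has at most $n^2$ elements. The vector has $\ell_1$-norm $O(h^2\log n)\le t$.

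Apply Lemma 2 with $k=4$. All but at most 16 bins now have integral bulk counts. Prefix sums of the reserve counts change by $O(t\log n)$. Every bin satisfies
$$\|w\|_1\le4th=R,\qquad |\langle\varepsilon,z'-\mathbf1\rangle|\le4t\delta.$$
The first bound makes the reserve counts nonnegative. Compared with $C$, the size of the bulk has increased by at most $\langle s,w\rangle+4t\delta$. By (1), the size of the reserve has increased by at most $-\langle s,w\rangle+R\delta$. Since $4t+R\le n^2$ and $C$ is flexible, the total size is at most 1.

**Rounding the reserve.** For a bin with integral bulk counts, $w$ is integral. Write $w=w^1+\dots+w^R$, where each term is zero or a signed unit vector. Make this bin a chooser with equally weighted options $b\in\mathbb Z_R$. Option $b$ sets the counts on each $S_a$ to
$$\mathbf1-\beta_a(w^{a+b}),$$
with superscripts taken modulo $R$. These counts lie in $\{0,1,2\}$, and their average over $b$ is the current reserve vector. By (1), every option has reserve size at most $-\langle s,w\rangle+R\delta$ above that of $C$. So every option has total size at most 1.

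Apply Lemma 2 with $k=4$ to the dyadic encodings of these changes from $\mathbf 1$, whose $\ell_1$-norms are $O(Rh\log n)$. All but $O(1)$ of the choosers become decided, and prefix sums change by $O(Rh\log^2n)=O(\log^7n)$. ∎

## 5. Selecting bins

In this section, products of vectors are coordinatewise and $\ell$ is as in Lemma 6.

**Lemma 7.** Let $E$ be a set of size $\mathrm{poly}(n)$. Consider at most $n$ choosers, each with at most $n$ options, and a weighting $y$. Suppose we are given:

- for each option $o$, a vector $a_o\in\{0,1\}^E$, a *multiplier* $\phi_o\in[0.8,1.2]^E$, and a subspace $V_o\subseteq\mathbb R^E$ of codimension at most $\ell$;
- subspaces $W_1,\dots,W_b\subseteq\mathbb R^E$ of codimension at most $k$, where $1\le b\le n$ and $k\ge1$;
- four linear functions of the vectors $(y_o\phi_o)_o$ and of vectors $w_1,\dots,w_b$, which are initially zero.

Then there are a weighting $y'$ with $O(k)$ undecided choosers, multipliers $\phi'_o\in\phi_o+V_o$, and vectors $w_i\in W_i$ that preserve the four functions and satisfy
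$$\sum_oy'_oa_o\phi'_o+\frac1b\sum_{i=1}^bw_i=\sum_oy_oa_o\phi_o.\tag{3}$$
Moreover, $\|\phi'_o-\phi_o\|_\infty\le0.1$ and $\|w_i\|_\infty\le\Gamma$, where $\Gamma=O(\log^8n)$.

*Proof.* We work in rounds. Put $\alpha=1/(1000\ell)$ and $d_0=K\ell^2\log^3n$ for a large constant $K$. We check at the end that the multipliers stay in $[0.7,1.3]$.

Suppose $F\ge3000k$ options are fractional. Within choosers, form $p\ge F/3$ disjoint pairs $\pi=(o,o')$ of fractional options, ordered so that $t_\pi:=y_o\le y_{o'}$. Note that $t_\pi\le1/2$. Define
$$d(e)=\sum_\pi t_\pi\big(a_o(e)+a_{o'}(e)\big).$$
Call $e$ *heavy* if $d(e)\ge d_0$, and *light* otherwise.

Make each pair a *helper* independently with probability $\alpha$. By the Markov and Chernoff inequalities, there is an outcome with at most $2\alpha p$ helper pairs in which, for every heavy $e$,
$$H(e):=\sum_{o\text{ in a helper pair}}y_oa_o(e)\ge\alpha d(e)/2.$$
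Fix such an outcome. For each of the other $p'\ge p/2$ pairs, we will move weight $\chi_\pi t_\pi$ from $o$ to $o'$, where $\chi\in[-1,1]^{p'}$. This changes coordinate $e$ of $\sum_oy_oa_o\phi_o$ by $\langle u_e,\chi\rangle$, where
$$u_e(\pi)=t_\pi(a_{o'}\phi_{o'}-a_o\phi_o)(e),\qquad \|u_e\|_2^2\le d(e).$$
We cancel this change in two ways.

**Heavy coordinates.** Set $v(e)=-\langle u_e,\chi\rangle/H(e)$ for heavy $e$, and $v(e)=0$ for light $e$. Add $v$ to the multiplier of every option in a helper pair. This cancels the change on the heavy coordinates. Requiring $v\in V_o$ for all these options imposes at most $4\alpha\ell p$ homogeneous linear equations on $\chi$.

**Light coordinates.** Let $A$ be the matrix with row $u_e$ for light $e$ and a zero row for heavy $e$. Let $P_i$ be the orthogonal projection with kernel $\{\xi:A\xi\in W_i\}$. It has rank at most $k$.

The average $\bar P=\frac1b\sum_iP_i$ is positive semidefinite with trace at most $k$. Hence the span $Y$ of its eigenvectors with eigenvalue at most $1/2$ has codimension at most $2k$. Let $T$ be the inverse of $I-\bar P$ on $Y$ and zero on $Y^\perp$. Then $\|T\|\le2$.

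Require $\chi\in Y$, and add the vector
$$-A(I-P_i)T\chi\in W_i$$
to $w_i$. These increments average to $-A\chi$, so they cancel the change on the light coordinates. Each coordinate of each increment is a linear form in $\chi$ of Euclidean norm at most $2\sqrt{d_0}$.

**Choosing $\chi$.** No option has both its weight and its multiplier changed in one round. So the changes in the four functions are linear in $\chi$, and we require them to vanish. The total number of equations is at most
$$4\alpha\ell p+2k+4\le p/100\le p'/32.$$

Apply Lemma 3 with parameter 0 for these equations. Use a parameter $\lambda=O(\sqrt{\log n})$ for the $\mathrm{poly}(n)$ forms given by the $u_e$ and by the coordinates of the increments, with $\lambda$ large enough that these forms contribute at most 1 to the sum in that lemma.

After replacing $\chi$ by $-\chi$ if necessary, at least $p'/4\ge F/24$ coordinates equal $1$. Each makes an option's weight zero. So after $O(\log n)$ rounds, fewer than $3000k$ options are fractional.

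In one round, a multiplier changes by at most
$$\frac{2\lambda}{\alpha\sqrt{d_0}}=O\Big(\frac1{\sqrt K\log n}\Big).$$
For large $K$, the total change is at most $0.1$. In one round, each $w_i$ changes by at most $2\lambda\sqrt{d_0}=O(\ell\log^2n)$. Hence $\|w_i\|_\infty=O(\ell\log^3n)=O(\log^8n)$. ∎

## 6. Proof of Theorem 1

### 6.1 Reductions

Add zero-cost chores so that $m$ is a positive multiple of $n$. Scale costs so that $\mu_i\in\{0,1\}$. A bundle of cost at most 1 is then MMS, since $\mu_i=0$ forces all of agent $i$'s costs to vanish.

As in [10], we may assume that $c_i(1)\ge\dots\ge c_i(m)$ for all $i$. To see this, take an allocation of ranks and process the ranks from $m$ down to 1, letting each rank's owner take her cheapest remaining chore. At rank $j$ there are $j$ chores left, so she pays at most her $j$-th largest cost. This preserves all the guarantees.

Call an allocation *good* if it satisfies conditions 1 and 2 of Theorem 1. We show that the equal division, with all shares $1/n$, is a convex combination of good allocations. By the separating hyperplane theorem, it suffices to fix a linear function $f$ on $n\times m$ matrices and find a good allocation whose $f$-value is at most that of the equal division.

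### 6.2 Setup

Take $\Gamma=\Theta(\log^8n)$ to be an integer that is valid in Lemma 7 and at least $\Delta$. Put
$$g=\Big\lfloor\Big(\frac n{250\Gamma}\Big)^{1/3}\Big\rfloor,\qquad q=\frac n{g^2},\qquad J=\frac mq.$$
Then $J$ is a multiple of $g^2$, and $250\Gamma g\le q=O(n^{1/3}\log^{16/3}n)$.

Split the agents into four groups:

- two *fine* groups $N_1,N_2$, each of size at least $n/3$;
- a *coarse* group $N_3$ of size $10\Gamma g^2$;
- a *reserved* group $N_4$ of size $10\Gamma g$.

Identify chore $e$ with the interval $(e-1,e]$. We represent a fractional bundle by a nonnegative density on $\mathbb R$, whose share of a chore is its integral over that interval. Mass outside $(0,m]$ is ignored in costs and in $f$.

Let $I_p=((p-1)q,pq]$, and let $\omega_p$ be the uniform probability density on $I_p\cup I_{p+1}$. The density
$$u=g^{-2}\sum_{p=0}^J\omega_p$$
equals $1/n$ on $(0,m]$. In particular, $c_i(u)\le1$.

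**Bins.** Put $\gamma_i=1$ for fine agents and $\gamma_i=g$ for coarse agents. Apply Proposition 5 to $c_i$ with $L_i=g^2/\gamma_i$. After truncating or padding, this gives sizes $s_{ij}$ for $r<j\le J/\gamma_i$ and a normal packing of these indices in $L_i$ bins.

A *$j$-slot* for agent $i$ is a probability density supported on $((j-1)\gamma_iq,\infty)$. Since $\gamma_iq=n/L_i$, every chore that it meets costs her at most $s_{ij}$.

Index $j$ corresponds to the integers $p$ with $(j-1)\gamma_i<p\le j\gamma_i$. For a bin $C$ of agent $i$, let $a_C\in\{0,1\}^J$ indicate the integers that correspond to its indices. For a positive multiplier $\phi\in\mathbb R^J$, define
$$x(C,\phi)=\frac1{\gamma_i}\sum_{p=1}^Ja_C(p)\phi(p)\omega_p=\sum_{j\in C}z_j\nu_j.\tag{4}$$
Here the *count* $z_j$ is the mean of $\phi$ over the integers corresponding to $j$, and $\nu_j$ is the $j$-slot obtained by normalizing their terms.

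By normality, $\{1,\dots,J\}$ has a partition $E$ into $\mathrm{poly}(n)$ intervals on which all the $a_C$ are constant. We use only multipliers that are constant on these intervals, and regard them as vectors in $\mathbb R^E$.

Let $V_C\subseteq\mathbb R^E$ consist of the $v$ for which $\phi=\mathbf1+v$ gives counts $z\in\mathbf1+U_C$. This subspace has codimension at most $\ell$. For positive $\phi\in\mathbf1+V_C$, the bundle (4) costs at most $\langle s_i,z\rangle=s_i(C)\le1$.

**Bodies and heads.** Each fine or coarse agent has a *body* $x_i$, which will change, and a fixed *head* $\eta_i$. Her initial body and her head are
$$\bar x_i=\frac1{L_i}\sum_Cx(C,\mathbf1)=g^{-2}\sum_{p=r\gamma_i+1}^J\omega_p,\qquad \eta_i=u-\bar x_i.$$
Her full bundle is
$$\hat x_i=x_i+\tau_i\eta_i,\qquad\text{where}\quad \tau_i=\frac{1-c_i(x_i)}{1-c_i(\bar x_i)}.$$
The denominator is at least $c_i(\eta_i)$. It is positive, because $c_i(\eta_i)=0$ forces $c_i\equiv0$. It follows that
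$$c_i(x_i)\le1\quad\Longrightarrow\quad\tau_i\ge0\ \text{ and }\ c_i(\hat x_i)\le1.\tag{5}$$
A reserved agent has $\hat x_i=x_i$, initially equal to $u$. Thus we start from the equal division.

We will keep every body nonnegative and of cost at most 1. We will also preserve

- **(A)** the density $\sum_ix_i$ on $(0,m]$;
- **(B)** the four quantities $f(\hat x)$ and $\sum_{i\in N_a}\tau_i$ for $a=1,2,3$, all of which are affine functions of the bodies.

Agents in the same group have the same head, so (A) and (B) keep $\hat x$ a complete fractional allocation. By (B), the total head mass always satisfies
$$\sum_{i\notin N_4}\tau_i\int\eta_i\le(r+1)\Big(\frac n{g^2}+\frac{|N_3|}g\Big)=O(rq).\tag{6}$$

### 6.3 Choosing one bin per agent

Regard each fine or coarse agent as a chooser whose options are her bins, with body $\sum_Cy_Cx(C,\phi_C)$. Initially $y_C=1/L_i$ and $\phi_C=\mathbf1$. We apply Lemma 7 three times, always preserving the functions in (B).

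**The fine groups.** For $i\in N_3$, let $W_i$ consist of the vectors that vanish on $\{1,\dots,rg\}$ and lie in $V_C$ for each of her $g$ bins. Its codimension is at most $(\ell+r)g$.

Apply Lemma 7 to $N_1$ with these subspaces. Each $i\in N_3$ adds $w_i/(10\Gamma)$ to all her multipliers. This changes her body by $|N_3|^{-1}\sum_pw_i(p)\omega_p$, so (3) gives (A). Do the same for $N_2$.

Now only $O((\ell+r)g)$ fine agents are undecided. Every coarse multiplier lies in $\mathbf1+V_C$ and has entries in $[0.8,1.2]$.

**The coarse group.** For $i\in N_4$, let
$$W_i=\Big\{w:\sum_pw(p)c_i(\omega_p)=0\Big\}.$$
Apply Lemma 7 to $N_3$ with these subspaces and $k=1$. Each $i\in N_4$ adds $(10\Gamma g^2)^{-1}\sum_pw_i(p)\omega_p$ to her bundle. Her bundle stays nonnegative and its cost is unchanged. Equation (3), divided by $g$, gives (A). Only $O(1)$ coarse agents are undecided.

Every fine or coarse body now has the form $\sum_jz_{ij}\nu_{ij}$, where the $\nu_{ij}$ are $j$-slots and $\langle s_i,z_i\rangle\le1$. Write $Z_{aj}=\sum_{i\in N_a}z_{ij}$. For every index $j>r$ of the relevant group, (3) gives
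$$Z_{1j},\,Z_{2j}\ge q/3-\Gamma,\qquad Z_{3j}\le12\Gamma g+\Gamma.\tag{7}$$

### 6.4 Making the counts integral

In a fine group $N_a$, all $j$-slots have the same shape. They put mass $\theta_{aj}$ uniformly on $I_j$ and mass $1-\theta_{aj}$ uniformly on $I_{j+1}$. At present $\theta_{aj}=1/2$, and every value in $[0,1]$ gives a valid $j$-slot.

We apply Lemma 6 to the decided agents of one group at a time, keeping that group's slot shapes fixed. A different, fine group $N_a$ compensates as follows. Let $e_j$ be the change that the rounding causes in the total mass of $(0,jq]$. It is zero for $j\le r$. For $r<j\le J$, decrease $\theta_{aj}$ by $e_j/Z_{aj}$.

This restores the mass of every interval $(0,jq]$ with $j\le J$. All densities are constant on each $I_j$, so it restores (A). The compensation is linear in the changes of the counts being rounded. Hence the functions in (B), with the compensation included, are affine in those counts, and Lemma 6 preserves them.

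We round in this order:

1. $N_3$, with $N_2$ compensating;
2. $N_1$, with $N_2$ compensating;
3. $N_2$, with $N_1$ compensating.

It remains to check that every $\theta_{aj}$ stays in $[0,1]$.

When a fine group is rounded, $e_j$ is a convex combination of two consecutive prefix changes, so $|e_j|\le\Delta$. When $N_3$ is rounded, only its slots of index $\lceil j/g\rceil$ can straddle the point $jq$. By (7), their total count is at most $12\Gamma g+\Gamma+2\Delta$ both before and after rounding. The earlier slots contribute a change of at most $\Delta$. So in all cases
$$|e_j|\le12\Gamma g+\Gamma+3\Delta\le14\Gamma g\le q/16.$$
The compensating group has $Z_{aj}\ge q/3-\Gamma-2\Delta\ge q/4$. Each compensation therefore moves $\theta_{aj}$ by at most $1/4$. No group compensates more than twice, so $\theta_{aj}\in[0,1]$.

Every fine or coarse agent still has $\langle s_i,z_i\rangle\le1$, so her body costs at most 1.

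### 6.5 Assigning the chores

Call a fine or coarse agent *settled* if her counts are integral and $\tau_i\int\eta_i\le1$. All other agents are *unsettled*. By Sections 6.3 and 6.4 and by (6), the number of unsettled agents is at most
$$|N_4|+O((\ell+r)g)+O(1)+O(rq)=O(rq).$$

Divide each full bundle $\hat x_i$, restricted to $(0,m]$, into slots. A settled agent has $z_{ij}$ copies of each $\nu_{ij}$ and one *head slot* $\tau_i\eta_i$. An unsettled agent uses sorted slots.

Form a flow network in which each chore supplies one unit and is joined to the slots containing it. Each slot has capacity 1. Head slots reach the sink through one common arc, whose capacity is the total head mass rounded up. All other slots are joined directly to the sink. Sending chore $e$ to a slot of agent $i$ has cost equal to the $(i,e)$ coefficient of $f$.

The allocation $\hat x$ gives a feasible flow. The capacities are integers, so there is an integral flow of no greater cost. By (B), the resulting complete allocation has $f$-value at most that of the equal division.

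An unsettled agent has fractional cost at most 1, by (5) or, for reserved agents, by Section 6.3. Her bundle is therefore MMS1 by (S1).

A settled agent pays at most $\langle s_i,z_i\rangle\le1$ outside her head slot. Her bundle is MMS1, and it is MMS unless her head slot is used. By (6), only $O(rq)$ head slots are used.

Thus every bundle is MMS1, and the number of agents who are not MMS is
$$O(rq)=O(n^{1/3}\log^{25/3}n).$$
The allocation is good, which proves Theorem 1. ∎
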